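\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cU}{\mathscr U}
\newcommand{\cY}{\mathscr Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tU}{\widetilde U}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\LGr}{\mathsf{LGr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\subjclass[2020]{14J45, 14J42, 14C30, 14D05}

\begin{document}

\title{Gushel--Mukai varieties: quadrics and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

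\begin{abstract}
Debarre and Kuznetsov proved that the vanishing middle cohomology of a smooth
complex Gushel--Mukai variety of dimension 4 or 6 is isomorphic, as a polarized
integral Hodge structure and up to a twist, to the primitive second cohomology
of its double EPW sextic, whenever the latter is smooth. We give a short proof
of this theorem. A rational isomorphism is obtained, in both dimensions at
once, from the two projections of the family of non-Pl\"ucker quadrics
containing the variety. Monodromy then forces a multiple of this isomorphism
to respect the lattices and their quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex {\sf Gushel--Mukai} (GM) {\sf variety} is a smooth
intersection, of the expected dimension, of the cone over $\Gr(2,V_5)$ with a
linear space and a quadric. The quadrics containing such a variety $X$ form a
6-dimensional vector space $V_6$, in which the Pl\"ucker quadrics form a
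hyperplane $V_5$. Iliev and Manivel discovered in \cite{IM} that the singular
non-Pl\"ucker quadrics are parameterized by an open subset of an
Eisenbud--Popescu--Walter (EPW) sextic $Y_A\subset\PP(V_6)$, where
$A\subset\bw3V_6$ is a Lagrangian subspace; their construction was extended to
all smooth GM varieties in \cite{DK1}. O'Grady's {\sf double EPW sextic} is a
double cover $\tY_A\to Y_A$. When smooth, it is a hyperk\"ahler fourfold.

Assume that $X$ has dimension $n=4$ or $6$ and that $\tY_A$ is smooth. Debarre
and Kuznetsov proved in \cite[Theorem~5.1]{DK2} that there is, up to a twist,
an isomorphism
\[
H^n(X;\Z)_{00}\simeq H^2(\tY_A;\Z)_0
\]
of polarized Hodge structures between the vanishing cohomology of $X$ and the
primitive cohomology of $\tY_A$. Our purpose is to give a simpler proof of
this result, under the same hypotheses (see Theorem~\ref{main} for the exact
statement).

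The proof in \cite{DK2} is modeled on that of Beauville and Donagi for cubic
fourfolds (\cite{BD}). It relates the scheme of lines (for $n=4$) or of planes
(for $n=6$) on a general $X$ to the part of $\tY_A$ lying over $\PP(V_5)$. To
compare the quadratic forms, one has to find the classes of certain cycles.
This takes a resolution of the singular surface of $Y_A$ when $n=4$ and a
study of pencils of Lagrangians when $n=6$. The remaining $X$ are reached
through the period map. For fourfolds, the statement is also tied to the
description of double EPW sextics as moduli spaces of Bridgeland stable
objects (\cite{PPZ,GLZ}, \cite[Proposition~2.1]{L}). That approach needs much
more machinery, and in \cite{PPZ} the description is itself deduced from
\cite{DK2}.

We work instead over the affine space $E=\PP(V_6)\setminus\PP(V_5)$ and proceed
in two steps. Let $\Omega\subset E\times\PP^{n+4}$ be the complement of the
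universal quadric. Its two projections give injections
\[
H^n(X;\Q)_{00}\hookrightarrow H^{n+11}_c(\Omega;\Q)\hookrightarrow H^6_c(\tU;\Q),
\]
where $\tU$ is open in $\tY_A$. Considering weights and dimensions, we deduce
the theorem over $\Q$, without the polarizations. This step is the same for
all $X$. In the second step, we observe that both lattices have rank 22 and
discriminant 4. Picard--Lefschetz theory shows that, after rescaling, one is a
sublattice of index $i\le4$ in the other, and that their forms differ by a
rational factor $c$. Then $c^{22}=i^2$, so that $i=1$ and $c=\pm1$. No Hilbert
scheme is used, and the only intersection numbers to be computed are on
$\Gr(2,V_5)$.

Both steps adapt classical ideas. Complete intersections of quadrics have long
been studied through the universal quadric and a double cover attached to the
discriminant (\cite{B}, and \cite{O1} in even dimensions). A GM variety is not
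a complete intersection, and we make up for this by discarding the Pl\"ucker
quadrics. The use of monodromy to single out a lattice in a rational
cohomology group goes back at least to Deligne (\cite{De}), and a monodromy
argument also enters the description of the intermediate Jacobians of GM
varieties in \cite{DK3}.

Section~\ref{sec:gm} collects the facts we need on GM varieties and EPW
sextics. Section~\ref{sec:quadrics} contains the first step and
Section~\ref{sec:periods} the second. No result of \cite{DK2} is used.

\section{Gushel--Mukai varieties and EPW sextics}\label{sec:gm}

\subsection{Gushel--Mukai varieties}\label{ss:gm}

Fix $n\in\{4,6\}$ and a 5-dimensional complex vector space $V_5$ with an
isomorphism $\bw5V_5\simeq\C$. Set $G:=\Gr(2,V_5)$. Given a subspace
$W\subset\C\oplus\bw2V_5$ of dimension $n+5$, with projection
$\mu\colon W\to\bw2V_5$, and a quadratic form $q$ on $W$, we set
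\[
P:=\PP(W),\qquad M:=\{[w]\in P\mid \mu(w)\wedge\mu(w)=0\},\qquad
X:=M\cap\{q=0\}.
\]
The smooth GM varieties of dimension $n$ are the schemes $X$ of this form that
are smooth of dimension $n$. The corresponding pairs $(W,q)$ form an open
subset $S_n$ of a vector bundle over a Grassmannian, so $S_n$ is smooth and
irreducible.

Let $(W,q)\in S_n$. The vertex $\nu:=\PP(\C)$ is not on $X$, and $\mu$ defines
the {\sf Gushel map} $\gamma\colon X\to G$. By \cite[Proposition~2.22]{DK1},
there are two cases:
\begin{itemize}
\item $\nu\notin P$, $n=4$, and $M$ is a smooth hyperplane section of $G$
($X$ is {\sf ordinary});
\item $\nu\in P$ and $M$ is the cone over a smooth $n$-dimensional linear
section of $G$ ($X$ is {\sf special}).
\end{itemize}
In both cases, $M^\circ:=M\setminus\{\nu\}$ is smooth of dimension $n+1$.

Set $V_6:=V_5\oplus\C v_0$. The Lagrangian subspace of $\bw3V_6$ associated
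with $X$ is
\begin{equation}\label{eq:A}
A:=\bigl\{\xi+v_0\wedge\mu(w)\bigm| \xi\in\bw3V_5,\ w\in W,\
\xi\wedge\mu(-)+q(w,-)=0\text{ in }W^\vee\bigr\}
\end{equation}
(\cite[proof of Theorem~3.6]{DK1}). It depends algebraically on $(W,q)$, and it
contains no non-zero decomposable vectors (\cite[Theorem~3.16]{DK1}).
Conversely, every Lagrangian $A\subset\bw3V_6$ without decomposable vectors
arises in this way from a smooth ordinary GM \emph{fourfold}, for a suitable
choice of the hyperplane $V_5\subset V_6$ (\cite[Theorems~3.10 and~3.16,
Proposition~3.13]{DK1}; take a general point of the dual EPW sextic).

\subsection{EPW sextics}\label{ss:epw}

For a Lagrangian $A$ without decomposable vectors, set
\[
Y^\ell_A:=\{[v]\in\PP(V_6)\mid\dim(A\cap(v\wedge\bw2V_6))=\ell\},
\qquad Y_A:=\bigcup_{\ell\ge1}Y^\ell_A .
\]
We use the following results of O'Grady (\cite{O2,O4}; see also
\cite[Appendix~B]{DK1}). The variety $Y_A$ is an integral sextic hypersurface
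and $Y^2_A$ is a surface. There is a canonical double cover
$f\colon\tY_A\to Y_A$, which is the quotient by an involution $\tau$ and is
\'etale over $Y_A^1$. The variety $\tY_A$ is smooth exactly when
$Y^\ell_A=\varnothing$ for all $\ell\ge3$. Let $\LGr^0$ be the open subset of
the Lagrangian Grassmannian formed by these $A$. For $A\in\LGr^0$, the
following holds.
\begin{enumerate}
\item[(E1)] The fourfold $\tY_A$ is hyperk\"ahler, hence simply connected. The
pullback $\tilde h$ of the hyperplane class has square 2 for the
Beauville--Bogomolov form $q_B$, hence is indivisible
(\cite[Theorem~1.1]{O2}).
\item[(E2)] The {\sf primitive lattice}
$H^2(\tY_A;\Z)_0:=\{y\mid y\cdot\tilde h^3=0\}$, with the form $q_B$, has
rank 22 and discriminant 4 (\cite[(1.0.9)]{O3}).
\item[(E3)] Over some Zariski neighborhood $T$ of $A$ in $\LGr^0$, the double
covers form a smooth projective family $\widetilde\cY\to T$, with a finite
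map $\widetilde\cY\to\PP(V_6)\times T$ (\cite[Proposition~3.1]{O4}).
\end{enumerate}
Here, the {\sf discriminant} of a lattice $\Lambda$ is the order of
$\Lambda^\vee/\Lambda$.

The $\tau$-invariant part of $H^2(\tY_A;\Q)$ is $H^2(Y_A;\Q)$, which is
$\Q\tilde h$ by the Lefschetz hyperplane theorem. By the hard Lefschetz
theorem, the eigenspaces of $\tau$ in degree 6 are therefore
\begin{equation}\label{eq:eigen}
H^6(\tY_A;\Q)^+=\Q\tilde h^3,\qquad
H^6(\tY_A;\Q)^-=\tilde h^2\cdot H^2(\tY_A;\Q)_0\simeq H^2(\tY_A;\Q)_0(-2).
\end{equation}

We identify $E:=\PP(V_6)\setminus\PP(V_5)$ with $V_5$ by
$v\mapsto[v_0+v]$, and attach to $v\in E$ the quadratic form
\[
q_v(w):=q(w)+v\wedge\mu(w)\wedge\mu(w)
\]
on $W$. Since $\nu\notin X$, an element of the space \eqref{eq:A} determines
the pair $(\xi,w)$. It lies in $(v_0+v)\wedge\bw2V_6$ if and only if
$\xi=v\wedge\mu(w)$, and the equation in \eqref{eq:A} then reads
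$w\in\Ker(q_v)$. This recovers the description of \cite{IM,DK1}:
\begin{equation}\label{eq:corank}
Y_A^\ell\cap E=\{v\in E\mid q_v\text{ has corank }\ell\}.
\end{equation}

\subsection{Cohomology of smooth GM varieties}

The {\sf vanishing lattice} $H^n(X;\Z)_{00}$ is the orthogonal of
$\gamma^*H^n(G;\Z)$ in $H^n(X;\Z)$ for the intersection form. The next lemma
is standard (for (b), compare \cite[Proposition~5.1]{DIM} and
\cite[Section~3]{DK2}).

\begin{lemm}\label{lem:top}
Let $X$ be a smooth GM variety of dimension $n\in\{4,6\}$.

\noindent{\rm(a)} The variety $M$ has no rational cohomology in odd degrees,
and the pullback $H^n(G;\Q)\to H^n(M^\circ;\Q)$ is bijective.

\noindent{\rm(b)} The group $H^n(X;\Z)_{00}$ is a lattice of rank $22$ and
discriminant $4$.
\end{lemm}

\begin{proof}
The even Betti numbers of $G$ are $1,1,2,2,2,1,1$, the odd ones vanish, and
the Chern classes $c_0(G),\dots,c_6(G)$ have degrees $5,25,57,75,60,30,10$. By
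the normal bundle sequence, smooth complete intersections in $G$ of
multidegrees $(1)$, $(1,1)$, $(2)$, $(1,2)$ have Euler characteristics $8$,
$6$, $-12$, $28$.

(a) By the Lefschetz theorem and the first two values, smooth linear sections
of $G$ of dimension 4 or 5 have no odd cohomology and have $b_4=2$. This
settles the ordinary case. In the special case, $M^\circ$ is a line bundle
over a smooth $n$-dimensional linear section $M'$, so
$H^k(M^\circ)=H^k(M')$ and $H^k(M)=H^k_c(M^\circ)=H^{k-2}(M')$ for $k>0$.

(b) As $S_n$ is connected, we may assume that $X$ is a complete intersection
of multidegree $(1,2)$ in $G$ (if $n=4$) or a double cover of $G$ branched
along a quadric section (if $n=6$). By the Lefschetz theorem, or its version
for cyclic covers branched along a smooth ample divisor (\cite{C}), the map
$H_k(X;\Z)\to H_k(G;\Z)$ is bijective for $k<n$ and surjective for $k=n$.
Hence $H^n(X;\Z)$ is torsion-free and unimodular, and $\gamma^*H^n(G;\Z)$ is a
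primitive sublattice. The Euler characteristic of $X$ is $28$, resp.\
$2\cdot10+12=32$, so $b_n(X)=24$. The pullbacks of the Schubert classes
$\sigma_{1,1},\sigma_2-\sigma_{1,1}$, resp.\ $\sigma_{2,1},\sigma_3$, form a
basis of $\gamma^*H^n(G;\Z)$ with Gram matrix
$\bigl(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\bigr)$. The orthogonal of
this sublattice therefore has rank 22 and discriminant 4.
\end{proof}

\section{Quadrics containing GM varieties}\label{sec:quadrics}

In this section, $X$ is a smooth GM variety of dimension $n\in\{4,6\}$ whose
Lagrangian $A$ is in $\LGr^0$. Cohomology has rational coefficients unless
others are indicated, and carries Deligne's mixed Hodge structure (see
\cite{PS}). We consider the universal quadric and its complement
\[
\cQ:=\{(v,[w])\in E\times P\mid q_v(w)=0\},\qquad
\Omega:=(E\times P)\setminus\cQ,
\]
and we study $H_c^{n+11}(\Omega)$ by projecting first to $P$, then to $E$.

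\subsection{The first projection}

The fiber of $p\colon\cQ\to P$ is $E$ over a point of $X$, is empty over a
point of $M\setminus X$, and is an affine hyperplane in $E$ over a point of
$P\setminus M$. Thus $\cQ$ contains the closed subvariety $E\times X$, whose
complement is a $\C^4$-bundle over $P\setminus M$. We obtain an exact sequence
\begin{equation}\label{eq:les}
H^{n+2}_c(P\setminus M)(-4)\to H^{n+10}_c(\cQ)\xrightarrow{\ r\ }H^n(X)(-5)
\xrightarrow{\ d\ }H^{n+3}_c(P\setminus M)(-4).
\end{equation}
Let $\partial\colon H^{n+10}_c(\cQ)\to H^{n+11}_c(\Omega)$ be the boundary map
for $\cQ\subset E\times P$.

\begin{lemm}\label{lem:a}
The map $r$ is injective and its image contains $H^n(X)_{00}(-5)$. The
resulting morphism of mixed Hodge structures
\[
a:=\partial\circ r^{-1}\colon H^n(X)_{00}(-5)\longrightarrow H_c^{n+11}(\Omega)
\]
is injective.
\end{lemm}

\begin{proof}
We have $H^{n+1}(M)=0$ by Lemma~\ref{lem:top}(a), and the restriction
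$H^{n+2}(P)\to H^{n+2}(M)$ is injective. Hence $H^{n+2}_c(P\setminus M)=0$ and
$r$ is injective.

We next check that $d$ factors through the Gysin map $H^n(X)\to H^{n+2}(M)$.
Let $j$ be the inclusion of $P\setminus M$ in $P$. The sequence \eqref{eq:les}
comes from a triangle
\[
j_!\Q[-8]\to Rp_!\Q\to\Q_X[-10]\to j_!\Q[-7]
\]
on $P$, so $d$ is induced by an element of
$\Hom(\Q_X,j_!\Q[3])=H^3_X(P;j_!\Q)$. The sequence
$0\to j_!\Q\to\Q_P\to\Q_M\to0$ gives an exact sequence
\[
H^2_X(M)\to H^3_X(P;j_!\Q)\to H^3_X(P).
\]
The last group vanishes because $X$ is smooth of codimension 4 in $P$. The
first is spanned by the Thom class of the smooth divisor $X\subset M^\circ$,
which induces the Gysin map. This gives the factorization.

The Gysin map in turn factors through $H^n(X)\to H^{n+2}_c(M^\circ)$, the
transpose of the restriction $H^n(M^\circ)\to H^n(X)$. By
Lemma~\ref{lem:top}(a), this transpose vanishes on $H^n(X)_{00}$, hence so
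does $d$.

Finally, $\Ker(\partial)$ is the image of $H_c^{n+10}(E\times P)=H^n(P)(-5)$.
So $r(\Ker(\partial))$ is spanned by $h^{n/2}$, where $h$ is the hyperplane
class of $X$. Since $h^n\ne0$, this class is not in $H^n(X)_{00}$.
\end{proof}

\subsection{The second projection}

Let $\pi\colon\Omega\to E$ be the projection and set
\[
U:=Y^1_A\cap E,\qquad \tU:=f^{-1}(U)\subset\tY_A,\qquad
\LL:=(R^{n+5}\pi_!\Q)\vert_U .
\]

\begin{lemm}\label{lem:leray}
The sheaf $\LL$ is a local system of rank $1$ with monodromy in $\{\pm1\}$,
and the Leray spectral sequence of $\pi$ gives an isomorphism
$H^{n+11}_c(\Omega)\simeq H^6_c(U;\LL)$.
\end{lemm}

\begin{proof}
If $q_v$ has rank $k$, the fiber $\Omega_v$ is a vector bundle over
$\{z_1^2+\dots+z_k^2=1\}/\pm1$, so it has the homotopy type of
$\mathbf{RP}^{k-1}$. By \eqref{eq:corank}, we have $k=n+4$ for $v\in U$, and
$k\in\{n+3,n+5\}$ otherwise. As $n$ is even, $\Omega_v$ has the rational
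cohomology of the sphere $S^{n+3}$ in the first case and of a point in the
second.

The manifold $\Omega_v$ has real dimension $2n+8$. By Poincar\'e duality, the
only non-zero sheaf $R^i\pi_!\Q$ with $i<2n+8$ is $R^{n+5}\pi_!\Q$, and its
stalks vanish outside $U$. Since $n+11<2n+8$, the isomorphism follows.

A family of quadratic forms of constant rank is locally trivial, so $\pi$ is a
fiber bundle over $U$. Thus $\LL$ is a local system of rank 1. It is defined
over $\Z$, so its monodromy lies in $\{\pm1\}$.
\end{proof}

\begin{lemm}\label{lem:trivial}
The local system $f^*\LL$ on $\tU$ is trivial.
\end{lemm}

\begin{proof}
Its monodromy is a $\tau$-invariant class $\varepsilon\in H^1(\tU;\Z/2)$. The
complement $Z:=\tY_A\setminus\tU$ is the union of a surface and of the divisor
$D:=f^*\PP(V_5)$, whose class is $\tilde h$. Since $\tY_A$ is simply
connected, there is an exact sequence
\[
0\to H^1(\tU;\Z/2)\to H_6(Z;\Z/2)\to H^2(\tY_A;\Z/2),
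\]
and the irreducible components of $D$ form a basis of the middle term. Hence
$\varepsilon$ corresponds to a reduced $\tau$-invariant divisor $D'$, with
$0\le D'\le D$, whose class is divisible by 2. This class is invariant, so it
equals $k\tilde h$, and $k$ is an even integer by (E1). Intersecting with
$\tilde h^3$ gives $0\le k\le1$. Therefore $k=0$, $D'=0$, and $\varepsilon=0$.
\end{proof}

Choose a trivialization of $f^*\LL$. As $\tU$ is connected, it is unique up to
a rational factor. We obtain a map
\[
b\colon H^{n+11}_c(\Omega)\simeq H^6_c(U;\LL)\xrightarrow{\ f^*\ }
H^6_c(\tU;f^*\LL)\simeq H^6_c(\tU).
\]

\begin{lemm}\label{lem:b}
The map $b$ is injective and its image lies in an eigenspace of $\tau$. It is
a morphism of mixed Hodge structures
$H^{n+11}_c(\Omega)\to H^6_c(\tU)(-\frac n2-2)$.
\end{lemm}

\begin{proof}
The map $f^*$ is an isomorphism onto the $\tau$-invariants, and $\tau$
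multiplies the trivialization by a sign. This proves the first assertion.

For any $B\to E$, write $\Omega_B:=\Omega\times_EB$. The computation of
Lemma~\ref{lem:leray} applies to $\Omega_B\to B$ as well, and shows that $b$
is the composition
\[
H^{n+11}_c(\Omega)\xrightarrow{\sim}H^{n+11}_c(\Omega_{Y_A\cap E})
\xleftarrow{\sim}H^{n+11}_c(\Omega_U)\to H^{n+11}_c(\Omega_{\tU})
\xrightarrow{\ \lambda\ }H^6_c(\tU),
\]
where $\lambda$ is the Leray isomorphism. The first three arrows (restriction,
extension by zero, and finite pullback) are morphisms of mixed Hodge
structures, so only $\lambda$ needs attention.

The bundle $\Omega_{\tU}\to\tU$ is an oriented bundle of rational homology
$(n+3)$-spheres. Its Euler class lies in $H^{n+4}(\tU)$, which is zero because
$\tU$ is a connected non-compact manifold of real dimension $8\le n+4$. The
restriction $H^{n+3}(\Omega_{\tU})\to H^{n+3}(\Omega_v)$ to a fiber is
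therefore surjective. Its target is $\Q(-\frac n2-2)$, since the residue
identifies it with $H^{n+2}(Q)_{\rm prim}(-1)$ for a smooth quadric $Q$ of
dimension $n+2$. Cup product and integration along the fibers define a
morphism of mixed Hodge structures
\[
H^{n+11}_c(\Omega_{\tU})\otimes H^{n+3}(\Omega_{\tU})\to H^6_c(\tU)(-n-4),
\qquad x\otimes\theta\mapsto\pi_!(x\cup\theta).
\]
On $H^{n+11}_c(\Omega_{\tU})=H^6_c(\tU;f^*\LL)$, the map
$\pi_!(-\cup\theta)$ is induced by the morphism $f^*\LL\to\Q$ given on each
fiber by the Poincar\'e pairing with $\theta$. It thus depends only on
$\theta\vert_{\Omega_v}$, and it is a non-zero rational multiple of $\lambda$
when $\theta\vert_{\Omega_v}\ne0$. Consequently, $\lambda$ is a morphism of
mixed Hodge structures
$H^{n+11}_c(\Omega_{\tU})(-\frac n2-2)\to H^6_c(\tU)(-n-4)$.
\end{proof}

\subsection{The rational isomorphism}

Let $e\colon H^6_c(\tU)\to H^6(\tY_A)$ be extension by zero.

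\begin{prop}\label{prop:rational}
There is an isomorphism of rational Hodge structures
\[
\varphi\colon H^n(X;\Q)_{00}(\tfrac n2-1)\xrightarrow{\ \sim\ }H^2(\tY_A;\Q)_0
\]
such that $\tilde h^2\cdot\varphi(x)=e(b(a(x)))$ for all $x$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:a} and~\ref{lem:b}, the map $b\circ a$ embeds
$H^n(X)_{00}(\frac n2-3)$, which is pure of weight 6, into $H^6_c(\tU)$. The
kernel of $e$ is a quotient of $H^5(\tY_A\setminus\tU)$. It has weights
$\le5$, because $\tY_A\setminus\tU$ is projective. Hence $e\circ b\circ a$ is
injective. Its image has dimension 22 (Lemma~\ref{lem:top}(b)) and lies in an
eigenspace of $\tau$ (Lemma~\ref{lem:b}). By \eqref{eq:eigen} and (E2), the
eigenspaces have dimensions 1 and 22, so the image is
$\tilde h^2\cdot H^2(\tY_A)_0$.
\end{proof}

\subsection{Monodromy}\label{ss:monodromy}

Choose a neighborhood $T$ of $A$ as in (E3) and let $S\subset S_n$ be the set
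of pairs $(W,q)$ whose Lagrangian is in $T$. It is a dense Zariski open subset
containing the point $s$ that defines $X$. The group $\pi_1(S,s)$ acts on
$H^n(X;\Z)_{00}$ and, through $\pi_1(T,A)$, on $H^2(\tY_A;\Z)_0$. We denote by
\[
\Gamma_X\subset O(H^n(X;\Z)_{00})\qquad\text{and}\qquad
\Gamma'_X\subset O(H^2(\tY_A;\Z)_0)
\]
the groups generated by $-1$ and the respective images of $\pi_1(S,s)$.

\begin{prop}\label{prop:monodromy}
We have $\varphi\,\Gamma_X\,\varphi^{-1}=\Gamma'_X$.
\end{prop}

\begin{proof}
Each $t\in S$ gives an isomorphism $\varphi_t$, well defined up to a rational
factor. We claim that, locally on $S$ in the classical topology, these factors
can be chosen so that the $\varphi_t$ form a morphism of local systems.

The spaces used above are the fibers of families over $S$, and their
cohomology groups with compact supports are the stalks of the higher direct
images with proper supports. The maps $r$, $\partial$, and $e$ come from
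morphisms between these sheaves. So does $a$, because the injectivity of $r$
and the inclusion in Lemma~\ref{lem:a} can be tested on stalks. Let
$\widetilde\cU\to\cU\to S$ be the family of the covers $\tU\to U$. The forms
$q_v$ have constant rank along $\cU$, so the sheaves $\LL$ are the
restrictions of one local system on $\cU$. The isomorphism of
Lemma~\ref{lem:leray} and the map $f^*$ therefore also come from morphisms of
sheaves on $S$.

There remains the choice of the trivializations. The map $\widetilde\cU\to S$
is a surjective submersion with connected fibers, by (E3), and the local
system $f^*\LL$ on $\widetilde\cU$ is trivial on each fiber, by
Lemma~\ref{lem:trivial}. It is therefore trivial over the preimage of any
small ball in $S$: trivialize it along a local section and extend along the
fibers. This proves the claim.

It follows that $\pi_1(S,s)$ preserves the line $\Q\varphi$ in
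$\Hom(H^n(X;\Z)_{00},H^2(\tY_A;\Z)_0)\otimes\Q$. It also preserves the
integral points of this line, so it acts on $\varphi$ by signs. Since both
groups contain $-1$, the proposition follows.
\end{proof}

\section{Periods of GM varieties}\label{sec:periods}

We can now prove \cite[Theorem~5.1]{DK2}.

\begin{theo}[Debarre--Kuznetsov]\label{main}
Let $n\in\{4,6\}$ and let $X$ be any smooth GM variety of dimension $n$ whose
double EPW sextic $\tY_A$ is smooth. There is an isomorphism of integral Hodge
structures
\[
\beta\colon H^n(X;\Z)_{00}(\tfrac n2-1)\xrightarrow{\ \sim\ }H^2(\tY_A;\Z)_0
\]
such that $q_B(\beta(x))=(-1)^{n/2-1}\,x^2$ for all $x\in H^n(X;\Z)_{00}$.
\end{theo}

Call a group isomorphism between two lattices an {\sf isometry up to sign} if
it multiplies the forms by $1$ or by $-1$. It suffices to show that some
rational multiple $\beta$ of the map $\varphi$ of
Proposition~\ref{prop:rational} is an isometry up to sign. Indeed, let
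$\omega$ span $H^{2,0}(\tY_A)$. The class $x:=\beta^{-1}(\omega)$ has type
$(\frac n2+1,\frac n2-1)$, and it is primitive because
$H^{n-2}(X;\Q)=H^{n-2}(G;\Q)$ consists of Hodge classes. The Hodge--Riemann
relations give $(-1)^{n/2-1}x\cdot\bar x>0$, while $q_B(\omega,\bar\omega)>0$.
The sign is thus the one in the theorem.

\subsection{Lattices generated by an orbit of roots}

Let $\Lambda$ be a lattice and let $\Gamma\subset O(\Lambda)$ be a subgroup.
We consider the following property of the pair $(\Lambda,\Gamma)$.
\begin{enumerate}
\item[(R)] There exists $\delta\in\Lambda$ with $\delta^2=\pm2$ such that the
reflection $s_\delta$ belongs to $\Gamma$ and the orbit $\Gamma\delta$
generates the group $\Lambda$.
\end{enumerate}
This property persists if $\Gamma$ is replaced by a larger subgroup of
$O(\Lambda)$.

\begin{lemm}\label{lem:lattice}
Let $\Lambda$ and $\Lambda'$ be lattices of rank $22$ and discriminant $4$.
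Assume that $(\Lambda,\Gamma)$ satisfies {\rm(R)}, and let
$\psi\colon\Lambda\otimes\Q\to\Lambda'\otimes\Q$ be a linear isomorphism such
that $\psi\Gamma\psi^{-1}\subset O(\Lambda')$. Then some rational multiple of
$\psi$ is an isometry up to sign from $\Lambda$ onto $\Lambda'$.
\end{lemm}

\begin{proof}
Write $x\cdot y$ for the form of $\Lambda$ and $\langle x,y\rangle$ for that
of $\Lambda'$. Changing the sign of the former if necessary, we assume
$\delta^2=2$. Rescale $\psi$ so that $\psi(\delta)$ is an indivisible vector
of $\Lambda'$, and use $\psi$ to identify the two rational vector spaces.

Every $\alpha\in\Gamma\delta$ is then an indivisible vector of $\Lambda'$, and
$s_\alpha\in\Gamma$. For $x\in\Lambda'$, the vector
$x-s_\alpha(x)=(x\cdot\alpha)\alpha$ lies in $\Lambda'$, so
$x\cdot\alpha\in\Z$. Since the $\alpha$ generate $\Lambda$, we obtain
\[
\Lambda\subset\Lambda'\subset\Lambda^\vee,\qquad\text{hence}\qquad
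i:=[\Lambda':\Lambda]\in\{1,2,4\}.
\]
Next, the equality
$\langle x,\alpha\rangle=\langle s_\alpha(x),s_\alpha(\alpha)\rangle$ gives
$\langle x,\alpha\rangle=c\,(x\cdot\alpha)$, where
$c:=\frac12\langle\alpha,\alpha\rangle=\frac12\langle\delta,\delta\rangle$.
Hence $\langle x,y\rangle=c\,(x\cdot y)$ for all $x$ and $y$. Computing the
determinant of $\langle\ ,\ \rangle$ on $\Lambda$ in two ways, we find
$4c^{22}=4i^2$, that is, $|c|^{11}=i$. Neither 2 nor 4 is the eleventh power
of a rational number, so $i=1$ and $c=\pm1$.
\end{proof}

By Lemma~\ref{lem:top}(b) and (E2), both lattices of Theorem~\ref{main} have
rank 22 and discriminant 4. In view of Proposition~\ref{prop:monodromy}, we
may apply Lemma~\ref{lem:lattice} to $\varphi$ or to $\varphi^{-1}$, and
\emph{the theorem holds for $X$ as soon as one of the two pairs}
\begin{equation}\label{eq:pairs}
(H^n(X;\Z)_{00},\Gamma_X),\qquad (H^2(\tY_A;\Z)_0,\Gamma'_X)
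\end{equation}
\emph{satisfies} (R). In that case, the other pair satisfies (R) too.

\subsection{Periods of GM fourfolds}\label{ss:four}

Assume $n=4$. We check (R) for the first pair in \eqref{eq:pairs}. Since $S$
is connected, the isomorphism class of this pair does not depend on the point
$s\in S$. We may therefore assume that $X$ is ordinary. It is then a
hyperplane section of the smooth fivefold $M$ in its second Veronese
embedding. Since $H_4(M;\Z)\simeq H_4(G;\Z)$ is torsion-free, Poincar\'e
duality gives
\[
H^4(X;\Z)_{00}=\Ker\bigl(H_4(X;\Z)\to H_4(M;\Z)\bigr).
\]
By Lefschetz theory, this kernel is generated by the vanishing cycles of a
Lefschetz pencil. They have square 2, their reflections belong to the
monodromy group of the family of all smooth hyperplane sections, and they are
conjugate up to sign under this group (\cite[Lemma~2.26, Theorem~3.16,
Proposition~3.23]{V}).

With $W$ fixed, the forms $q$ such that $(W,q)\in S$ make up a dense Zariski
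open subset of the space of all $q$ that cut out a smooth section of $M$. The
inclusion of a dense Zariski open subset in a smooth variety is surjective on
fundamental groups, so $\Gamma_X$ contains the above monodromy group. It also
contains $-1$. Thus (R) holds, and Theorem~\ref{main} is proved for all
fourfolds, ordinary or special.

\subsection{Periods of GM sixfolds}

Assume $n=6$. This time, we check (R) for the second pair in \eqref{eq:pairs}.

We first note that $\pi_1(S)\to\pi_1(T)$ is surjective. Indeed,
$W=\C\oplus\bw2V_5$, and we may consider the forms $q(z,\eta)=z^2+q'(\eta)$,
where $q'$ is a quadratic form on $\bw2V_5$. The Lagrangian \eqref{eq:A} is
then the graph of $-q'\colon\bw2V_5\to\bw2V_5^\vee\simeq\bw3V_5$, so
$q'\mapsto A$ is a standard affine chart of the Lagrangian Grassmannian. For
general $q'$, we have $(W,q)\in S$ by Bertini's theorem. Hence $S\to T$ has a
section over a dense Zariski open subset of $T$, which implies the
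surjectivity. The group $\Gamma'_X$ therefore contains the whole image of
$\pi_1(T,A)$.

As recalled in Section~\ref{ss:gm}, there is a smooth GM fourfold $X_4$ with
the same Lagrangian $A$ (and a different hyperplane $V_5\subset V_6$). Carry
out the construction of Section~\ref{ss:monodromy} for $X_4$, with the same
family $\widetilde\cY\to T$. By Section~\ref{ss:four}, the pair
$(H^2(\tY_A;\Z)_0,\Gamma'_{X_4})$ satisfies (R). The group $\Gamma'_{X_4}$ is
generated by $-1$ and the image of a subgroup of $\pi_1(T,A)$, so it is
contained in $\Gamma'_X$. Hence $(H^2(\tY_A;\Z)_0,\Gamma'_X)$ satisfies (R),
and Theorem~\ref{main} is proved. \qed

\end{document}
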